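# A Frequency Domain Bootstrap for All Polynomial Statistics of the Periodogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct pseudo periodogram operators for a nonlinear functional time series without reference to any statistic. We prove that they consistently estimate the law of every normalized polynomial of bounded degree in the periodogram, uniformly over arbitrary coefficients and with all Fourier frequencies between $0$ and $\pi$ included. Spectral means, kernel estimators of any bandwidth and $L^2$ test statistics are special cases. Four moments suffice, and the statistic need not have a limit law. The proof rests on an invariance principle. Apart from the spectral density, these statistics depend asymptotically on exactly two characteristics of the process: a slice of the fourth order spectrum and the squared modulus of the bispectrum. In particular, imitating the second and fourth order structure is not enough to bootstrap the periodogram.

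*MSC:* 62F40, 62M15. *Keywords:* periodogram operator, frequency domain bootstrap, invariance principle, bispectrum.

## 1. Introduction

The multiplicative periodogram bootstrap [10, 5] generates one set of pseudo ordinates, from which any statistic can be recomputed. These ordinates are independent. This is adequate for kernel estimators of the spectral density [22] and for certain $L^2$ tests [16], but it fails already for sample autocovariances [2]. Methods that add dependence through a fitted model [14, 12] require a linear process for such statistics.

Nonlinear processes were reached in [17, 23], and vector processes in [18], by treating one spectral mean at a time and correcting its variance for the missing fourth order terms. Rademacher, Kreiss and Paparoditis [21], building on [20], extended this approach to functional time series. They consider a fixed weight function of bounded variation and assume eight moments and a condition on eigenvalue gaps. These corrections apply to asymptotically Gaussian statistics that are linear in the periodogram, and to smooth functions of them.

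Two questions remain. Which features of a nonlinear process govern the joint law of all its periodogram ordinates? Can a single set of pseudo ordinates reproduce them? Limit theory is available for particular nonlinear statistics, such as additive functionals for linear processes [4] and integrated powers of the periodogram [19]. To our knowledge, neither question has been answered for general interactions between frequencies, even for real-valued series.

We answer both for polynomial statistics.

1. One bootstrap is consistent uniformly over all normalized polynomials of a given degree. The coefficients need no smoothness, and they need not converge (Theorem 4.5).
2. The result holds in any separable Hilbert space, under four moments and with no condition on eigenvalue gaps.
3. Given the spectral density, a slice of the fourth order spectrum and the squared modulus of the bispectrum form a complete invariant for the asymptotic laws of these statistics (Theorem 4.4).
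4. The bispectrum cannot be ignored. Two white noises with the same second and fourth order spectra give different limits for a cubic statistic (Example 4).

Several tools come from earlier work. The algorithm combines the stationary bootstrap of Politis and Romano [24] with a frequency domain correction in the spirit of [14, 12]. The cumulant calculus for Fourier transforms is Brillinger's [1]. The moments in Lemma 4.3 are the coefficients of a low-degree likelihood ratio [15]; see [9] for distributional consequences of bounds on such coefficients. The idea of splitting a Gaussian polynomial into asymptotically normal pieces is taken from [13, 3, 7]. We need a version for dependent, non-Gaussian variables in which each piece is itself a function of the periodogram.

Section 2 defines the statistics and Section 3 gives the algorithm. Section 4 states the results, Section 5 discusses their scope, and Section 6 contains the proofs.

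## 2. Polynomial Statistics of the Periodogram Operator

Let $\mathcal H$ be the complexification of a real separable Hilbert space. Let $\mathcal X=\{X_t\}$ be a centered, strictly stationary process in its real part.

Tensor products are bilinear, and $\mathcal H^{\otimes r}$ carries the projective norm. Its dual is the space of bounded $r$-linear forms. We identify $x\otimes\bar y$ with the operator $u\mapsto\langle u,y\rangle x$, so that for $r=2$ the norm is the nuclear norm. In products over the blocks of a partition, the factors are returned to their original order. We write $\|\cdot\|_p$ for $L^p$ norms and $d_{BL}$ for the bounded Lipschitz distance between laws.

Cumulants are defined by the usual moment formula. Omitting factors of $2\pi$, put $c_r(h)=\operatorname{cum}(X_{h_1},\dots,X_{h_{r-1}},X_0)$ and
$$f_r(\omega_1,\dots,\omega_r)=\sum_{h\in\mathbb Z^{r-1}}c_r(h)\,e^{-i(h_1\omega_1+\dots+h_{r-1}\omega_{r-1})},\qquad \omega_1+\dots+\omega_r\in2\pi\mathbb Z .$$
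The spectral density operator is $\mathcal F_\lambda=f_2(\lambda,-\lambda)$. The two further characteristics are
$$\mathcal K(\lambda,\omega)=f_4(\lambda,-\lambda,\omega,-\omega),\qquad \mathcal B(\lambda,\omega)=f_3(\lambda,\omega,-\lambda-\omega)\otimes f_3(-\lambda,-\omega,\lambda+\omega).$$
For a real-valued series, $\mathcal B=|f_3|^2$.

Let $N=\lfloor (n-1)/2\rfloor$, $\mathcal G=\{\pm1,\dots,\pm N\}$ and $\lambda_j=2\pi j/n$. Put
$$J_j=n^{-1/2}\sum_{t=1}^nX_te^{-it\lambda_j},\qquad P_j=J_j\otimes\bar J_j .$$

An *array* is a family $Z=(Z_k)_{k\in\mathcal G}$ of centered random elements with $Z_{-k}=\bar Z_k$, together with a *centering* $F=(F_1,\dots,F_N)$ of nonnegative nuclear operators. Dependence on $n$ is suppressed. The array $J$ has the centering $F_j=\mathcal F_{\lambda_j}$.

Set $F(j,-j)=F_j$, $F(-j,j)=\bar F_j$, and $F(k,l)=0$ otherwise. For $\mathbf j\in\{1,\dots,N\}^d$ let $(k_1,\dots,k_{2d})=(j_1,-j_1,\dots,j_d,-j_d)$, and define the Wick product
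$$[Z]_{\mathbf j}=\sum_M(-1)^{|M|}\bigotimes_{\{u<v\}\in M}F(k_u,k_v)\ \otimes\bigotimes_{u\text{ unmatched}}Z_{k_u},$$
where $M$ runs over the partial matchings of $\{1,\dots,2d\}$. We say that $[Z]_{\mathbf j}$ has $d$ *positions*, each with a positive and a negative *slot*. For distinct indices, $[J]_{\mathbf j}=\bigotimes_i(P_{j_i}-F_{j_i})$. In the scalar case, repeated indices give Laguerre polynomials.

A *polynomial statistic* of degree at most $D$ is
$$T_F(a;Z)=a_0+\sum_{d=1}^D\sum_{\mathbf j}a_d(\mathbf j)\big([Z]_{\mathbf j}\big),\qquad \|a\|^2=|a_0|^2+\sum_{d,\mathbf j}\|a_d(\mathbf j)\|^2, \tag{2.1}$$
where $a_0\in\mathbb C$ and each $a_d(\mathbf j)$ is a bounded $2d$-linear form. Let $\mathcal A_D$ be the set of all such $a$ with $\|a\|\le1$.

Every continuous polynomial in $P_1,\dots,P_N$ has the form (2.1), by induction on the degree. The bound on $\|a\|$ only fixes the scale. For a scalar series with positive spectral density and symmetric coefficients, $\|a\|^2$ is comparable to the second moment of the statistic under independent exponential ordinates.

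**Example 1.** Let $L(w)=\sum_{j=1}^N w_j(P_j-F_j)$ with $\sum|w_j|^2\le1$. Its linear functionals have degree one. Up to a constant factor, $w_j=n^{-1/2}W(\lambda_j)$ gives a spectral mean and kernel weights give a spectral density estimator of any bandwidth. A unit vector gives a single ordinate.

**Example 2.** Let $\beta$ be the 4-linear form with $\beta(P\otimes Q)=\operatorname{tr}(PQ)$. Expanding the diagonal terms gives
$$\sum_{j,k}w_{jk}\langle P_j-F_j,P_k-F_k\rangle_{HS}=\sum_jw_{jj}(\operatorname{tr}F_j)^2+2\sum_jw_{jj}\operatorname{tr}F_j\operatorname{tr}[J]_j+\sum_{j,k}w_{jk}\beta([J]_{(j,k)}). \tag{2.2}$$
If $\sum|w_{jk}|^2\le1$, the last two sums have bounded coefficient norm. This covers Cramér–von Mises statistics, kernel-based $L^2$ distances, and circular portmanteau statistics with any number of lags.

**Example 3.** The statistic $n^{-1/2}\sum_{j\le N-d+1}\{\operatorname{tr}(P_j\cdots P_{j+d-1})-\operatorname{tr}(F_j\cdots F_{j+d-1})\}$ arises in estimating $\int\operatorname{tr}\mathcal F_\lambda^d\,d\lambda$. It has degree $d$ and bounded coefficient norm.

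For two arrays with centerings $F$ and $F'$, define
$$\Delta_D(Z,Z')=\sup_{a\in\mathcal A_D}d_{BL}\big(\mathcal L(T_F(a;Z)),\,\mathcal L(T_{F'}(a;Z'))\big).$$

## 3. The Bootstrap Procedure

### 3.1 The building blocks

The first component is a sum of phase-shifted Fourier transforms of random stretches of the data. It carries the third and fourth order structure. The stretches have geometric lengths, which makes the resampled sequence stationary. Clipping and projection are applied to this component only.

The second component is a filter followed by a Gaussian complement. It gives each pseudo Fourier transform a prescribed covariance on all of $\mathcal H$, and it requires no bounded inverse of the spectral density.

### 3.2 The algorithm

Write $\psi_\tau(x)=x\min(1,\tau/\|x\|)$. This map is 1-Lipschitz.

**Step 1.** Choose nonnegative nuclear estimators $\widehat F_j$ of $\mathcal F_{\lambda_j}$, a dimension $m$, a mean block length $b$ and a clipping level $\tau$. Let $\widehat\Pi$ project onto $m$ leading real eigenvectors of $\widehat\Gamma_0=n^{-1}\sum_tX_t\otimes X_t$. Put $Y_t=\psi_\tau(X_t)$.

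**Step 2.** Draw $I_1$ uniformly from $\{1,\dots,n\}$. With probability $1/b$ draw $I_{t+1}$ afresh, and otherwise set $I_{t+1}=I_t+1$ modulo $n$. Compute
$$J_j^+=n^{-1/2}\sum_{t=1}^n\widehat\Pi Y_{I_t}e^{-it\lambda_j}.$$

**Step 3.** With $\widehat C_h$ the centered circular sample autocovariances of $(\widehat\Pi Y_t)$, compute
$$\widetilde F_j=E^\star\big(J_j^+\otimes\overline{J_j^+}\big)=\sum_{|h|<n}(1-|h|/n)(1-1/b)^{|h|}\,\widehat C_he^{-ih\lambda_j}.$$

**Step 4.** Let $\rho_j$ be the operator norm of $\widehat F_j-\widetilde F_j$, and put
$$A_j=\widehat F_j^{1/2}(\widetilde F_j+\rho_j\mathrm{Id})^{-1/2}.$$
If $\rho_j=0$, put $A_j=\mathrm{Id}$.

**Step 5.** Independently of Step 2, draw independent circular Gaussian elements $G_j$ with covariances $\rho_jA_jA_j^*$. For $j=1,\dots,N$ set
$$J_j^\star=A_jJ_j^++G_j,\qquad J^\star_{-j}=\overline{J_j^\star},\qquad P_j^\star=J_j^\star\otimes\overline{J_j^\star}.$$

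**Step 6.** Approximate the law of $T_F(a;J)$ by the conditional law of $T_{\widehat F}(a;J^\star)$.

**Remark 1.** We have $E^\star P_j^\star=A_j(\widetilde F_j+\rho_j\mathrm{Id})A_j^*=\widehat F_j$ exactly. In particular, the covariance of $G_j$ is nuclear. Since $\widehat F_j\le\widetilde F_j+\rho_j\mathrm{Id}$, each $A_j$ is a contraction. Steps 1–5 do not involve the statistic.

## 4. Validity of the Bootstrap

### 4.1 Assumptions and basic lemmas

Dependence is measured as in Hörmann and Kokoszka [8]. Suppose $X_t=\Psi(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d. innovations. For $k\ge1$, obtain $X_t^{(k)}$ by replacing $\varepsilon_s$, $s\le t-k$, with independent copies drawn separately for each $t$. Put
$$\theta_k=\sup_{l\ge k}\|X_0-X_0^{(l)}\|_4,\qquad\theta_0=2\|X_0\|_4 .$$

**Assumption 1($D$).** $E\|X_0\|^4<\infty$ and $\sum_kk^{4D-2}\theta_k<\infty$.

Geometric decay of $\theta_k$ gives this for every $D\ge1$. The moment condition does not depend on $D$.

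**Assumption 2.** $\mathcal F_\lambda$ is injective for each $\lambda$, and $\max_j\|\widehat F_j-\mathcal F_{\lambda_j}\|\to0$ in probability.

This is Assumption 3 of [21].

**Assumption 3.** $b\to\infty$, $\tau\to\infty$, $m\to\dim\mathcal H$ and $b^6m^3\tau^4/n\to0$.

The following property is shared by the data and the bootstrap. Congruences are modulo $n$.

**Definition.** A sequence of arrays with finite moments of order $R\ge4$ is *regular of order $R$*, with continuous *spectra* $f_2,f_3,f_4$, if for $2\le r\le R$ and $k\in\mathcal G^r$,
$$\operatorname{cum}(Z_{k_1},\dots,Z_{k_r})=n^{1-r/2}\,\mathbf 1\{k_1+\dots+k_r\equiv0\}\,\varphi_r(k)+n^{-r/2}e_r(k), \tag{4.1}$$
where $\varphi_2(k)=F(k_1,k_2)$ and, uniformly in $k$,
$$\|\varphi_r(k)-f_r(\lambda_k)\|\to0\ \ (r\le4),\qquad\|\varphi_r(k)\|=o(n^{(r-4)/4})\ \ (r\ge5),\qquad\|e_r(k)\|=o(n^{r/4}). \tag{4.2}$$
It is *regular* if this holds for all $R$. Its characteristics $\mathcal K$ and $\mathcal B$ are formed from its spectra as in Section 2.

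**Lemma 4.1.** *Let Assumption 1($D$) hold.*

*(i) With probability tending to one, $J$ equals an array that is regular of order $4D$, with the spectra of $\mathcal X$ and centering $(\mathcal F_{\lambda_j})$.*

*(ii) There is a regular array $Z$ with the spectra of $\mathcal X$ such that $\Delta_D(J,Z)\to0$.*

**Lemma 4.2.** *Let Assumptions 1(1), 2 and 3 hold. Given the data, $J^\star$ with centering $\widehat F$ satisfies (4.1) for every $r$, and (4.2) holds in probability with the spectra of $\mathcal X$.*

The next lemma explains why only $\mathcal K$ and $\mathcal B$ matter. Define
$$K_2(j,k)=\frac1n\mathcal K(\lambda_j,\lambda_k),\qquad K_3(j,k,l)=\frac1n\sum_{s,s'=\pm1}\mathbf 1\{j+sk+s'l\equiv0\}\,\mathcal B(\lambda_j,s\lambda_k).$$
In $K_3$, each tensor factor is placed in the slot that carries its frequency. Families indexed by $\mathbf j$ are given the $\ell^2$ norm, in which $K_2$ and $K_3$ are bounded. Put
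$$\mu_d(\mathbf j)=\sum_{\mathcal P}\bigotimes_{B\in\mathcal P}K_{|B|}(\mathbf j_B),$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,d\}$ into pairs and triples. Thus $\mu_0=1$, $\mu_1=0$, $\mu_2=K_2$ and $\mu_3=K_3$.

**Lemma 4.3.** *If $Z$ is regular of order at least $2d$, then $\sum_{\mathbf j}\|E[Z]_{\mathbf j}-\mu_d(\mathbf j)\|^2\to0$.*

### 4.2 An invariance principle

Lemma 4.3 determines all moments of polynomial statistics. This does not settle their laws, since even the cube of a normal variable is not determined by its moments. The following theorem closes that gap.

**Theorem 4.4.** *Let $Z$ and $Z'$ be regular arrays with the same $f_2$. The following are equivalent.*

*(a) $\mathcal K=\mathcal K'$ and $\mathcal B=\mathcal B'$.*

*(b) $\Delta_D(Z,Z')\to0$ for every $D$.*

*(c) $\Delta_3(Z,Z')\to0$.*

By Lemma 4.1(ii), the same equivalence holds for the Fourier transforms of two processes that have the same spectral density and satisfy Assumption 1($D$) for all $D$.

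Independent Gaussian pseudo transforms form a regular array with $\mathcal K=\mathcal B=0$. Under Assumptions 1(3) and 2, the multiplicative bootstrap is therefore valid for all cubic statistics if and only if $\mathcal K$ and the bispectrum both vanish.

**Example 4.** Let $X_t$ be real and i.i.d., with unit variance, finite fourth moment and third cumulant $\kappa_3$. Then
$$\frac4n\sum_{j<k,\ j+k\le N}(P_j-1)(P_k-1)(P_{j+k}-1)\ \xrightarrow{\mathcal D}\ \mathcal N(\kappa_3^2/4,\,1). \tag{4.3}$$
A standardized Bernoulli($p$) variable with $p(1-p)=1/6$ has fourth cumulant zero and $\kappa_3^2=2$. Its limit in (4.3) is $\mathcal N(1/2,1)$, whereas Gaussian noise gives $\mathcal N(0,1)$. Any procedure whose limit depends only on $f_2$ and $f_4$ is inconsistent for at least one of the two.

### 4.3 Bootstrap consistency

**Theorem 4.5.** *Under Assumptions 1($D$), 2 and 3,*
$$\sup_{a\in\mathcal A_D}d_{BL}\Big(\mathcal L^\star\big(T_{\widehat F}(a;J^\star)\big),\ \mathcal L\big(T_F(a;J)\big)\Big)\xrightarrow{P}0 .$$
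*The same holds for the joint law of any fixed number of statistics. On the bootstrap side, $a$ may be replaced by an estimate $\widehat a$ of degree at most $D$, at an additional error of $O_P(1)\|\widehat a-a\|$.*

The last assertion covers coefficients that involve $F$, as in Examples 2 and 3. Operator-valued statistics are also covered. Write $L^\star(w)=\sum_jw_j(P_j^\star-\widehat F_j)$.

**Corollary 4.6.** *Let Assumptions 2 and 3 hold.*

*(i) Under Assumption 1(1), for laws on the Hilbert–Schmidt operators,*
$$\sup_{\sum|w_j|^2\le1}d_{BL}\big(\mathcal L^\star(L^\star(w)),\mathcal L(L(w))\big)\xrightarrow{P}0 .$$
*This also holds jointly for any fixed number of weight vectors.*

*(ii) Under Assumption 1(2), the bootstrap is consistent in $d_{BL}$ for $\max_{k\le N}n^{-1/2}\|\sum_{j\le k}(P_j-F_j)\|_{HS}$.*

Negative frequencies contribute a term $L(w')^\top$, and the frequency $\pi$ is negligible for a bounded weight function. Part (i) thus includes the spectral mean operators of [21], now uniformly over all weights. Part (ii) concerns the statistic used for confidence bands for the spectral distribution operator.

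## 5. Practical Issues and Limitations

Once the filters are computed, a replicate needs $m$ fast Fourier transforms and $N$ Gaussian draws. The proof of Lemma 4.2 shows that $\widehat F=\widetilde F$ is uniformly consistent, so a suitable estimator exists under four moments. As usual, consistency in $d_{BL}$ gives asymptotically correct coverage along any sequence of real statistics with a continuous limit law.

Four moments cannot be reduced. For real i.i.d. data with unit variance,
$$n^{-1/2}\sum_{j\le N}(P_j-1)=(2\sqrt n)^{-1}\sum_t(X_t^2-1)+o_P(1),$$
which is tight only if $EX_0^4<\infty$.

We do not claim that Assumption 3 or the decay rate in Assumption 1 is sharp. The block lengths allowed here are shorter than in [21], and the dependence conditions of the two papers are not nested. Statistics such as $\sum_j\log P_j$ and $\max_j\|P_j\|$ are not covered. We have not studied finite sample performance.

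## 6. Supplementary Material

Constants $C$ never depend on $n$ or on the coefficients. All statements about regular arrays also hold when $n\to\infty$ along a subsequence or a free ultrafilter.

### 6.1 Auxiliary lemmas

Wick products have the formal generating function $\exp\{\ell(Z)-\frac12F(\ell,\ell)\}$. Taking expectations of it, or multiplying two such functions, gives the following standard algebraic identities; compare [11, Chapter 3].

**(W1)** $E[Z]_{\mathbf j}$ is the sum, over partitions of the slots without singletons, of the products of the cumulants of the blocks. For a block $\{u,v\}$, the term $F(k_u,k_v)$ is subtracted from the cumulant.

**(W2)** $[Z]_{\mathbf j}\otimes[Z]_{\mathbf j'}$ is a sum over partial matchings between the slots of the two factors. Each matched pair, called a contraction, contributes $F(k_u,k_v)$. The unmatched slots form one Wick product.

The conjugate of $T_F(a;Z)$ is $T_F(a^\dagger;Z)$, where $a^\dagger(x_1,y_1,\dots)=\overline{a(\bar y_1,\bar x_1,\dots)}$. Permuting the positions of a coefficient does not change the statistic. We write $T(a)$ when the array is clear.

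**Lemma 6.1.** *For $a,a'$ of bounded degree and bounded centerings, $T(a)T(a')=T(a\star_Fa')$, where*
$$\|a\star_Fa'\|\le C\|a\|\|a'\|,\qquad\|a\star_Fa'-a\star_{F'}a'\|\le C\|a\|\|a'\|\max_j\|F_j-F'_j\| .$$
*If $a$ and $a'$ are homogeneous, $a\star_Fa'$ equals $a\otimes a'$ plus terms of lower degree.*

*Proof.* Fix a matching in (W2). A nonzero contraction joins slots of opposite sign and forces their indices to agree. The positions that are touched therefore form paths and cycles alternating between the two factors, with one index on each. A path leaves one positive and one negative slot, which form a position of the new Wick product. The index of a cycle is summed out.

Let $u$ and $v$ be the indices of the untouched positions of $a$ and $a'$, let $w$ be those of the paths, and let $s$ be those of the cycles. Let $\alpha(u,w,s)$ and $\alpha'(v,w,s)$ be the norms of the corresponding entries. The new entry has norm at most $C\sum_s\alpha\alpha'$. By the Cauchy–Schwarz inequality, the new coefficient has squared norm at most
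$$C\sum_w\Big(\sum_{u,s}\alpha(u,w,s)^2\Big)\Big(\sum_{v,s}\alpha'(v,w,s)^2\Big)\le C\|a\|^2\|a'\|^2. \tag{6.1}$$
For the second bound, change the contractions from $F$ to $F'$ one at a time. The empty matching gives $a\otimes a'$. ∎

The proof of Lemma 4.3 below uses only (W1), so we may apply that lemma here. Write $\langle a,\mu\rangle=\sum_{d,\mathbf j}a_d(\mathbf j)(\mu_d(\mathbf j))$. For a regular array, a fixed degree $D$ and large $n$, Lemmas 4.3 and 6.1 give, uniformly in $a$,
$$ET(a)=\langle a,\mu\rangle+o(1)\|a\|,\qquad\|T(a)\|_p\le C_p\|a\|. \tag{6.2}$$
The first relation needs regularity only of order $2D$. For $p=2$, the second needs only order $4D$.

For a real operator $\Pi$ of norm at most 2, put $\eta(\Pi)=\max_{2\le r\le4}\sup\|f_r-\Pi^{\otimes r}f_r\|$.

**Lemma 6.2.** *Let $Z$ be regular of order $4D$. Consider coefficients $a$ of degree at most $D$, with $a_0=0$ and $\|a\|\le2$, whose forms vanish when all their arguments lie in the range of $\Pi$. Uniformly over these, $E|T(a)|^2\le C\eta(\Pi)+o(1)$. The constant depends only on $D$ and on a bound for the spectra.*

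*Proof.* We have $E|T(a)|^2=\langle a\star_Fa^\dagger,\mu\rangle+o(1)$. Apply $\Pi$ to every factor of $F$, $K_2$ and $K_3$. By Lemma 6.1 this changes the right side by at most $C\eta(\Pi)+o(1)$. Every argument of $a$ now lies in the range of $\Pi$, so the new pairing is zero. ∎

If finite rank orthogonal projections increase to the identity, then $\eta(\Pi)\to0$. Indeed, their tensor powers are contractions converging strongly to the identity, and each $f_r$ has compact range.

**Lemma 6.3.** *If $Z$ is regular and $a$ is homogeneous of degree one with bounded norm, then $\limsup_n|ET(a)^p|\le C^pp!$ for all $p$.*

*Proof.* Iterating (W2) expands $T(a)^p$ over matchings of positive with negative slots. A term of degree $d$ has $p-d$ contractions, so there are at most $\binom pd^2(p-d)!=\binom pd\,p!/d!$ such terms.

Each term factorizes over paths and cycles, where an untouched position counts as a path. A path through $l$ positions has norm at most $C^l(\sum_j\|a(j)\|^{2l})^{1/2}$. A cycle has $l\ge2$ and contributes at most $C^l\sum_j\|a(j)\|^l$. Each term therefore has norm at most $C^p$. Since $\|\mu_d\|\le C^dd!$, the claim follows from (6.2) by summing over $d$. ∎

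Now let $\dim\mathcal H<\infty$. A homogeneous coefficient of degree $d$ is then a tensor in $E_n^{\otimes d}$, where $E_n=\mathbb C^{N(\dim\mathcal H)^2}$, with one factor for each position. Its Euclidean norm is equivalent to $\|a\|$, uniformly in $n$.

For a nonempty proper subset $S$ of the positions, regard $a$ as a matrix with rows indexed by the positions in $S$ and columns by the others. Let $\|a\|_S$ be its operator norm. A bounded sequence of degree $d\ge2$ is *diffuse* if $\|a\|_S\to0$ for every such $S$.

**Lemma 6.4.** *Let $Z$ be regular and $\dim\mathcal H<\infty$, and let $a=a^\dagger$ be diffuse of degree $d$. If $\langle a,\mu_d\rangle\to\nu$ and $\sigma_n^2:=(a\star_Fa)_0\to\sigma^2$, then $T(a)\to\mathcal N(\nu,\sigma^2)$ in distribution.*

Here $\sigma_n^2$ is the variance of $T(a)$ when the $Z_j$ are independent circular Gaussian elements with covariances $F_j$.

*Proof.* We first show that for each $k\ge1$, in coefficient norm,
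$$a\star_Fa^{\otimes k}=a^{\otimes(k+1)}+k\sigma_n^2\,a^{\otimes(k-1)}+o(1). \tag{6.3}$$
Suppose a matching has a path containing a contraction. Then fixing $w$ fixes an index of the left factor, so
$$\max_w\sum_{u,s}\alpha(u,w,s)^2\le C\max_i\|a\|_{\{i\}}^2\to0 .$$
The term is negligible by (6.1).

Suppose all contractions lie in cycles, and that in one of the $k+1$ copies of $a$ the touched positions form a nonempty proper subset $S$. The term is obtained by applying the matrix of this copy to the tensor formed by the remaining factors. That tensor has bounded norm: use the argument for (6.1), leaving the indices of the cycles that meet $S$ unsummed. Each of these indices occurs in a remaining factor, because cycles alternate. The term is thus $O(\|a\|_S)$.

In all other matchings, each copy is either untouched or lies entirely in cycles. The two sides have equally many touched positions. So either nothing is contracted, or the left factor is fully contracted with exactly one copy on the right. This proves (6.3).

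Relation (6.3) is the recursion of the Hermite polynomials $H_k(\cdot\,;\sigma^2)$. By (6.2) and induction, $H_k(T(a);\sigma^2)-T(a^{\otimes k})\to0$ in every $L^p$. Hence
$$EH_k(T(a);\sigma^2)=\langle a^{\otimes k},\mu_{kd}\rangle+o(1).$$

Fix a partition in the definition of $\mu_{kd}$. In the resulting sum, each index occurs in exactly two different tensors. Such a sum is bounded by the product of the Euclidean norms, by repeated use of the Cauchy–Schwarz inequality. If a block meets a copy of $a$ in a nonempty proper subset $S$ of its positions, contract these two tensors first. This gives the bound $O(\|a\|_S)$.

Otherwise each block is a union of copies. As $d\ge2$ and blocks have at most three elements, each block is then exactly one copy. It follows that $EH_k(T(a);\sigma^2)\to\nu^k$. These are the Hermite moments of $\mathcal N(\nu,\sigma^2)$. ∎

For $h\in\mathbb Z^{r-1}$, let $|h|$ be the diameter of $\{0,h_1,\dots,h_{r-1}\}$. Let $g(h)$ be the largest gap between consecutive points of this set. Then $g(h)\le|h|\le rg(h)$, and at most $C(1+g)^{r-2}$ vectors have $g(h)=g$.

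**Lemma 6.5.** *(i) Let $Y_t=\psi_u(X_t)$ with $u\ge1$, and let $g\ge1$. Replacing each $Y_t$ by $Y_t^{(g)}=\psi_u(X_t^{(g)})$ changes a moment tensor of order $r$ by at most $Cu^{(r-4)_+}\theta_g$. Moreover,*
$$\|c_r^Y(h)\|\le Cu^{(r-4)_+}\theta_{g(h)}.$$
*For $r\le4$ the same holds without clipping.*

*(ii) The Fourier transforms of a stationary sequence with summable cumulants $c_r$ have cumulants of the form (4.1), with $\varphi_r(k)=f_r(\lambda_k)$ and $\|e_r\|\le\sum_h\min(n,|h|)\|c_r(h)\|$.*

*Proof.* (i) Replace one factor at a time. Apply Hölder's inequality to the difference and up to three other factors, and bound the remaining factors by $u$. With $g=g(h)\ge1$, the new variables on the two sides of the largest gap are independent, so their cumulant vanishes. The case $g(h)=0$ follows from Hölder's inequality directly.

(ii) Expand the cumulant by multilinearity and fix the lags $h$. The remaining time index runs over $\{1,\dots,n\}$ with at most $\min(n,|h|)$ points removed. The complete exponential sum equals $n\mathbf 1\{\sum k_i\equiv0\}$. ∎

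### 6.2 Proofs of main results

**Proof of Lemma 4.3.** Insert (4.1) into (W1). Each term is described by a multigraph. Its vertices are the blocks, and edge $i$ joins the blocks containing the two slots of position $i$. A vertex of degree $r$ is called *resonant* if it carries $\varphi_r$ and *free* if it carries $e_r$. Because of the subtraction in (W1), resonant vertices have degree at least three. The term factorizes over the connected components.

Consider a component with $e$ edges and $v$ resonant vertices. Put $\chi=1$ if it has no free vertex, and $\chi=0$ otherwise. Root a spanning tree, at a free vertex if there is one. Working from the leaves, the congruence at each resonant vertex other than the root determines the index of the edge to its parent. So at most $n^{e-v+\chi}$ index vectors contribute.

The degrees sum to $2e$. The squared $\ell^2$ norm of the component is therefore at most
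$$n^\chi\prod_{\text{resonant}}n^{1-r/2}\max_k\|\varphi_r(k)\|^2\ \prod_{\text{free}}n^{-r/2}\max_k\|e_r(k)\|^2 .$$
By (4.2), a free vertex contributes $o(1)$. A resonant vertex contributes $O(n^{-1/2})$ if $r=3$, $O(n^{-1})$ if $r=4$, and $o(n^{-1})$ if $r\ge5$. A component with a single vertex has even degree. Hence every component is bounded, and it tends to zero unless it consists of one resonant vertex of degree four or two resonant vertices of degree three.

The first case gives $K_2$. In the second, the vertices are joined by one edge or by three. With one edge, each vertex also has a loop, and the congruence forces the index of the joining edge to be $0$ modulo $n$. This is impossible. With three edges, the four ways of dividing the slots give $K_3$. Summing over the surviving graphs gives $\mu_d$. ∎

**Proof of Theorem 4.4.** That (b) implies (c) is trivial.

*(c) implies (a).* Second moments are uniformly bounded by (6.2). So (c) implies that the differences of the means tend to zero uniformly over $\mathcal A_3$. By (6.2) and duality, $\|K_d-K'_d\|\to0$ for $d=2,3$.

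For each triple, at most one sign pattern contributes to $K_3$, since two would force $2j\equiv0$ for one of its indices $j$. The two squared norms are therefore Riemann sums. They converge to positive multiples of $\iint\|\mathcal K-\mathcal K'\|^2$ and $\iint\|\mathcal B-\mathcal B'\|^2$, where for $\mathcal K$ we use the symmetry of cumulants. Continuity gives (a).

*(a) implies (b).* Let $\Pi$ be a real orthogonal projection of finite rank, and let $a\circ\Pi$ denote $a$ with $\Pi$ applied to every argument. Lemma 6.2, applied to $a-a\circ\Pi$, reduces the claim to the projected arrays. These are regular and satisfy (a). We may thus assume $\dim\mathcal H<\infty$.

Suppose the distance stays above a positive constant on an infinite set of $n$, for some $a_n\in\mathcal A_D$. Take all limits along a free ultrafilter containing this set. Every bounded sequence of numbers and every tight sequence of laws then converges.

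Call a bounded sequence $u=u^\dagger$ *elementary* if it is homogeneous of degree one or diffuse. Let $u^1,\dots,u^q$ be elementary. The two arrays have the same $\mu$, and $\max_j\|F_j-F_j'\|\to0$. By Lemma 6.1 and (6.2), all mixed moments of $(T(u^1),\dots,T(u^q))$ have the same limits for both arrays. By uniform integrability these are the moments of the limit laws. By Lemmas 6.3 and 6.4, each limiting marginal has a finite exponential moment. The two joint limit laws are therefore equal.

Call a bounded sequence $a$ of bounded degree *reachable* if, for every $p<\infty$ and $\epsilon>0$, there are elementary $u^1,\dots,u^q$ and a fixed complex polynomial $Q$ such that
$$\lim\big\|T(a)-Q\big(T(u^1),\dots,T(u^q)\big)\big\|_p\le\epsilon\quad\text{for both arrays.}$$
A reachable sequence has the same limit law for both arrays. It remains to show that every bounded sequence of bounded degree is reachable.

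The reachable sequences form a linear space. By (6.2), within any bounded degree this space is closed for the seminorm $\lim\|a\|$. It is also closed under $\star_F$. This follows from Hölder's inequality and Lemma 6.1, which for the second array allows $\star_{F'}$ to be replaced by $\star_F$.

Constants are reachable. So are degree one sequences and diffuse sequences, because their parts $(a+a^\dagger)/2$ and $(a-a^\dagger)/(2i)$ are elementary.

Let $d\ge2$ and assume the claim for lower degrees. The bounded sequences in $E_n^{\otimes d}$, modulo null sequences, form a Hilbert space under the limiting inner product; this is the ultraproduct [6]. Let $\mathcal R$ be the closed span of the products $u\otimes v$, where $u$ and $v$ are bounded and occupy complementary nonempty sets of positions.

Up to a permutation of positions, such a product equals $u\star_Fv$ minus terms of lower degree. So all elements of $\mathcal R$ are reachable. If $a\perp\mathcal R$, testing against leading singular vectors gives $\lim\|a\|_S=0$ for every $S$. Then $a$ is diffuse, and hence reachable. The orthogonal decomposition completes the induction, and this contradicts the choice of $a_n$. ∎

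**Proof of Lemma 4.1.** (i) Since $E\|X_0\|^4<\infty$, there are $u_n\to\infty$ with $u_n=o(n^{1/4})$ and $p_n:=P(\|X_0\|>u_n)=o(1/n)$. Put $Y_t=\psi_{u_n}(X_t)$. The Fourier transforms of $Y$ equal $J$ with probability tending to one. We check (4.2) for them using Lemma 6.5.

For $r\le4$, dominated convergence gives $\sum_h\|c_r^Y(h)-c_r(h)\|\to0$. For $5\le r\le4D$,
$$\sum_h\|c_r^Y(h)\|\le Cu_n^{r-4}=o(n^{(r-4)/4}).$$
The remainders $e_2$ and $e_3$ are bounded. For $4\le r\le4D$, dominated convergence gives
$$\|e_r\|\le Cu_n^{r-4}\sum_g\min(n,1+g)(1+g)^{r-2}\theta_g=u_n^{r-4}\,o(n)=o(n^{r/4}).$$

To use the centering $\mathcal F_{\lambda_j}$, we must absorb $n(f_2^Y-f_2)$ into $e_2$. Put $R_t=X_t-Y_t$ and $R_t^{(g)}=X_t^{(g)}-Y_t^{(g)}$. Each vanishes outside an event of probability $p_n$. Hölder's inequality gives
$$\|R_0\|_{4/3}\le Cp_n^{1/2},\qquad\|R_0-R_0^{(g)}\|_{4/3}\le Cp_n^{1/2}\theta_g .$$
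Apply the replacement argument of Lemma 6.5 to $c_2(h)-c_2^Y(h)=\operatorname{cum}(R_h,X_0)+\operatorname{cum}(Y_h,R_0)$. It gives the bound $Cp_n^{1/2}\theta_{|h|}$. Thus $n\sup\|f_2^Y-f_2\|=o(n^{1/2})$, as required.

(ii) Fix $l\ge1$. The pair $(X_t,X_t^{(l)})$ in $\mathcal H\oplus\mathcal H$ is a function of i.i.d. innovations, once the copies used at time $t$ are attached to $\varepsilon_t$. By the triangle inequality its dependence coefficients are at most $3\theta_k$. So part (i) applies to it.

Let $\Pi(x,y)=(x,x)$. By Lemma 6.5 and dominated convergence, the spectra of the pair are bounded uniformly in $l$, and $\eta(\Pi)\to0$ as $l\to\infty$. Apply Lemma 6.2 to the difference of $a$ evaluated on the first and on the second coordinates. With $J^{(l)}$ the array of $X^{(l)}$, this gives
$$\lim_{l\to\infty}\limsup_{n\to\infty}\Delta_D(J,J^{(l)})=0 .$$

The process $X^{(l)}$ satisfies Assumption 1 for every degree. By (i), its clipped array is regular of all orders. Its spectra converge uniformly to those of $\mathcal X$ as $l\to\infty$. Only countably many limit relations are involved, so we may let $l=l_n\to\infty$ slowly enough to preserve all of them. The resulting clipped array is the required $Z$. ∎

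**Proof of (4.3).** By Lemma 4.1(i) we may work with a regular array. Any two of the indices $j,k,j+k$ determine the third. So in each matrix with a single row position, the rows have disjoint supports and norm $O(n^{-1/2})$. The other matrices are transposes of these, so the coefficient is diffuse.

There are $n^2/16+O(n)$ summands, and they are orthonormal under independent exponential ordinates. Hence $\sigma^2=1$. Since $K_3(j,k,j+k)=\kappa_3^2/n$, we have $\nu=\kappa_3^2/4$. Now apply Lemma 6.4. ∎

**Proof of Lemma 4.2.** Extend $(I_t)$ to a stationary sequence on $\mathbb Z$. Let $c_r^+(h)$ be the conditional cumulants of $(Y_{I_t})$.

*A formula for the cumulants.* Order the times as $t_1\le\dots\le t_r$. Gap $i$ is *intact* if no fresh draw occurs in $(t_i,t_{i+1}]$. These events are independent, with probabilities $q_i=(1-1/b)^{t_{i+1}-t_i}$. The broken gaps cut $\{1,\dots,r\}$ into runs.

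For any family of tensors $M=(M_B)$ indexed by subsets of $\{1,\dots,r\}$, with $M_\emptyset=1$, put $\mathfrak m_S=E\bigotimes_{\text{runs }R}M_{S\cap R}$. Insert these into the moment formula for the cumulant. The result has the form
$$\Phi(M)=\sum_{\mathcal P}\gamma_{\mathcal P}(q)\bigotimes_{B\in\mathcal P}M_B,$$
with universal polynomials $\gamma_{\mathcal P}$. Different runs start at independent uniform indices. Therefore $c_r^+=\Phi(\widehat M)$, where
$$\widehat M_B=n^{-1}\sum_{s=1}^n\bigotimes_{i\in B}Y_{s+t_i\ (\mathrm{mod}\ n)}.$$

If $q_i=0$, the $\mathfrak m_S$ factorize across gap $i$, so $\Phi(M)=0$ for every $M$. Taking the $M_B$ to be scalar indeterminates shows that each $\gamma_{\mathcal P}$ is divisible by $q_1\cdots q_{r-1}$. Hence
$$|\gamma_{\mathcal P}(q)|\le Ce^{-|h|/b}. \tag{6.4}$$
If $M$ itself factorizes across a gap, the state of that gap is irrelevant, and again $\Phi(M)=0$.

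*Population moments.* Now let $M_B=E\bigotimes_{i\in B}Y_{t_i}$ and $c_r^\circ=\Phi(M)$. The moments of $Y^{(g(h))}$ factorize across the largest gap. Lemma 6.5(i) and (6.4) thus give
$$\|c_r^\circ(h)\|\le C\tau^{(r-4)_+}e^{-|h|/b}\theta_{g(h)}.$$
Since $\sum g^2\theta_g<\infty$,
$$\sum_h(1+|h|/b)\|c_r^\circ(h)\|\le C\tau^{(r-4)_+}\sum_g(1+g)^{r-2}e^{-g/(2b)}\theta_g\le C(b\tau)^{(r-4)_+}. \tag{6.5}$$
For fixed $h$, all $q_i$ tend to one. Dominated convergence gives
$$\sum_h\|c_r^\circ(h)-c_r(h)\|\to0\qquad(r\le4). \tag{6.6}$$

*Sampling error.* Put $V_s=\bigotimes_{i\in B}Y_{s+t_i}$, viewed in the Hilbert tensor product, and let $g_s=\min_{i,i'\in B}|s+t_i-t_{i'}|$. If $g_s\ge1$, replacing $Y$ by $Y^{(g_s)}$ makes $V_0$ and $V_s$ independent. Lemma 6.5(i), or Hölder's inequality if $g_s=0$, gives
$$|E\langle V_0-M_B,V_s-M_B\rangle|\le C\tau^{(2|B|-4)_+}\theta_{g_s}.$$
Also $\sum_s\theta_{g_s}\le2r^2\sum_g\theta_g$, and wrapping around affects at most $|h|$ summands. Thus
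$$E\|\widehat M_B-M_B\|_{HS}\le C\tau^{(|B|-2)_+}(n^{-1/2}+|h|/n).$$

Let $\Omega_n$ be the event that $n^{-1}\sum\|X_t\|^4\le E\|X_0\|^4+1$. Its probability tends to one by the ergodic theorem. On it, $\|\widehat M_B\|\le C\tau^{(|B|-4)_+}$ for all lags. Telescoping in $\Phi$ and using (6.4),
$$E\,\mathbf 1_{\Omega_n}\|c_r^+(h)-c_r^\circ(h)\|_{HS}\le C\tau^{r-2}e^{-|h|/b}(n^{-1/2}+|h|/n).$$
For tensors of order $r$ over any $m$-dimensional subspace, the projective norm is at most $m^{(r-1)/2}$ times the Hilbert norm. Consequently
$$\sum_h(1+|h|/b)\,\big\|\widehat\Pi^{\otimes r}(c_r^+-c_r^\circ)(h)\big\|=O_P\big((b\sqrt m)^{r-1}\tau^{r-2}n^{-1/2}\big)=o_P\big((b\sqrt m\,\tau)^{(r-4)_+}\big), \tag{6.7}$$
by Assumption 3.

The same assumption gives $b\sqrt m\,\tau=o(n^{1/4})$. So (6.5), (6.7) and Lemma 6.5(ii) show that the cumulants of $J^+$ have the form (4.1), with
$$\max\|\varphi_r^+\|=o_P(n^{(r-4)/4})\ \ (r\ge5),\qquad\max\|e_r^+\|=O_P(b\,n^{(r-4)_+/4})=o_P(n^{r/4})\ \ (r\ge2).$$

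*The projection.* Let $\Gamma_0=c_2(0)$ have eigenvalues $\sigma_1\ge\sigma_2\ge\dots$. By the ergodic theorem, $\|\widehat\Gamma_0-\Gamma_0\|\to0$ almost surely. The optimality of principal components gives
$$\operatorname{tr}\big((\mathrm{Id}-\widehat\Pi)\Gamma_0\big)\le\sum_{i>m}\sigma_i+2\|\widehat\Gamma_0-\Gamma_0\|\to0 .$$
By Assumption 2, $\Gamma_0$ is injective. Hence $\widehat\Pi\to\mathrm{Id}$ strongly. With (6.6) and (6.7), this gives $\max_k\|\varphi_r^+(k)-f_r(\lambda_k)\|\to0$ in probability for $r\le4$. In particular, $\max_j\|\widetilde F_j-\mathcal F_{\lambda_j}\|\to0$ and $\max_j\rho_j\to0$ in probability.

*The filter.* Pass to a subsequence along which these limits hold almost surely. Let $\lambda_{j_n}\to\lambda$. Both $(\widetilde F_{j_n}+\rho_{j_n}\mathrm{Id})^{1/2}$ and $\widehat F_{j_n}^{1/2}$ converge to $\mathcal F_\lambda^{1/2}$ in operator norm. We have
$$A_j(\widetilde F_j+\rho_j\mathrm{Id})^{1/2}=\widehat F_j^{1/2},$$
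and the $A_j$ are contractions. So $A_{j_n}x\to x$ on the dense range of $\mathcal F_\lambda^{1/2}$, and hence for all $x$. Compactness of $[0,\pi]$ gives $\max_j\|A_jx-x\|\to0$ for each $x$.

Put $A_{-j}=\bar A_j$. The contractions $A_{k_1}\otimes\dots\otimes A_{k_r}$ converge to the identity uniformly in $k$ on compact sets, and in particular on the range of $f_r$. They map the cumulants of $J^+$ to those of $J^\star$, with one exception. The Gaussian term contributes when $r=2$ and $k_1=-k_2$, and there the cumulant of $J^\star$ is exactly $\widehat F(k_1,k_2)$ by Remark 1. This proves (4.1) and (4.2) for $J^\star$. ∎

**Proof of Theorem 4.5.** For fixed $n$, the set $\mathcal A_D$ is compact and metrizable in the weak-star topology, and the distance is continuous in $a$. The supremum is therefore measurable.

By Lemma 4.2, every subsequence has a further subsequence along which $J^\star$ is almost surely regular, with the spectra of $\mathcal X$. Let $Z$ be the array of Lemma 4.1(ii). By Theorem 4.4, along this subsequence,
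$$\Delta_D(J^\star,J)\le\Delta_D(J^\star,Z)+\Delta_D(Z,J)\to0\quad\text{almost surely.}$$
This proves the first assertion.

The laws involved are tight, by (6.2) and Lemma 4.1(i). Linear combinations of real and imaginary parts of polynomial statistics are again polynomial statistics. The Cramér–Wold device thus gives the joint version. The last assertion follows from (6.2) with $p=2$, applied to $\widehat a-a$. ∎

**Proof of Corollary 4.6.** Replace $J$ by the array of Lemma 4.1(i), and treat $J^\star$ along subsequences as above.

(i) For either array, (2.2) and Lemma 4.3 give, uniformly in $w$,
$$E\|L(w)\|_{HS}^2=\sum_j|w_j|^2(\operatorname{tr}F_j)^2+\sum_{j,k}w_j\bar w_k\,\beta(K_2(j,k))+o(1).$$
Subtract the same formula for the array projected by a real orthogonal projection $\Pi$ of finite rank. This yields
$$E\|L(w)-\Pi L(w)\Pi\|_{HS}^2\le C\eta(\Pi)+o(1).$$
The finitely many entries of $\Pi L(w)\Pi$ are covered by Theorem 4.5, jointly for several weight vectors. Now let $\Pi$ increase to the identity.

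(ii) Take $w_{jk}=1/l$ on an interval $S$ of $l$ frequencies in (2.2). Then (6.2) gives
$$E\Big\|\sum_{j\in S}(P_j-F_j)\Big\|_{HS}^4\le Cl^2 .$$
By dyadic decomposition, the maximum over the initial segments of $S$ has $L^4$ norm at most $C\sum_{i\ge0}(2^i\,l^24^{-i})^{1/4}\le Cl^{1/2}$.

Cut $\{1,\dots,N\}$ into $q$ nearly equal intervals. For both arrays, the statistic differs from the maximum over the $q$ endpoints by $O(q^{-1/4})$ in $L^4$. That maximum is covered by the joint version of (i). Let $q\to\infty$. ∎
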